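# THE BETTI NUMBERS OF SUBSTITUTION TILING SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the rational Čech Betti numbers of a substitution tiling space in $\mathbb R^d$, less those of the $d$-torus, are the ranks in a minimal free resolution over a power series ring. Hence $(-1)^d\chi\ge 0$ for every such space, and excess cohomology in one degree forces excess cohomology in all higher degrees. With a Lefschetz theorem and a family of examples, this determines exactly which Betti numbers occur in the plane, which occur in three dimensions when the volume stretching factor is an integer, and which ranks of $K$-groups occur in every dimension.

Subject Classification: 37B52, 52C23, 55N05, 13D02

## 1. Introduction.

The subject of this paper is the set of cohomology groups that a substitution tiling space can have. We want to know what the hierarchical structure of a tiling forbids.

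Anderson and Putnam [AnP] made these groups computable by writing the tiling space as an inverse limit of copies of one finite complex. Ormes, Radin and Sadun [ORS] then ordered the top group and recovered from it arithmetic information about the stretching factor. The first group was later shown to describe changes in the shapes of tiles [ClS]. Much has since been learned about homeomorphisms [BaD, Kwa, JuS] and finite covers [GLS] of tiling spaces, and many examples have been computed [Sad].

The general restrictions on the answers have been of a simple kind. A tiling space fibers over the $d$-torus [SaW], and the cohomology of the torus injects (see also [KeP]), so the $k$-th Betti number is at least $\binom dk$. The degree of the stretching factor gives a further lower bound for the top Betti number. These statements concern one degree at a time. For projection tilings there are explicit formulas that link different degrees [FHK, GHK], but we know of no such link for substitutions in general.

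We consider primitive, nonperiodic substitutions in $\mathbb R^d$ with finite local complexity under translations. The expansion may be any expanding linear map $A$, and the tiles may have any shape. This includes the fixed-orientation spaces of [ORS] with finite relative orientation group. For such a space $\Omega$ put

$$\lambda=|\det A|,\qquad b_k=\dim \check H^k(\Omega;\mathbb Q),\qquad c_k=b_k-\binom dk .$$

Our main result is

**Theorem 1.** *Let $\Omega$ be a substitution tiling space of dimension $d$.*

*(1) For every $k\le d$,*
$$c_k-c_{k-1}+c_{k-2}-\cdots\pm c_0\ \ge\ 0 .$$
*In particular $(-1)^d\chi(\Omega)\ge0$. Moreover, if $c_k>0$ then $c_l>0$ for all $l$ with $k\le l\le d$.*

*(2) If $\lambda$ is an integer and $d\ge2$, then $c_k\ge\binom{d-1}{k-1}c_1$ for $1\le k\le d$.*

*(3) Conversely, for any nonnegative integers $h_1,\dots,h_d$ there is a substitution on labelled unit cubes with*
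$$\sum_k b_kx^k=(1+x)^d+\sum_{j=1}^d h_j\,x^j(1+x)^{d-j}.$$

(For instance, if the top cohomology studied in [ORS] has rank one, then all the Betti numbers are those of a torus.) The restrictions and the examples fit together to give three complete answers.

**Theorem 2.**

*(1) Integers $b_1,b_2$ are the Betti numbers of a planar substitution tiling space if and only if*
$$b_1\ge2,\qquad b_2\ge b_1-1.$$

*(2) Integers $b_1,b_2,b_3$ are the Betti numbers of a three-dimensional substitution tiling space with $\lambda$ an integer if and only if*
$$b_1\ge3,\qquad b_2\ge 2b_1-3,\qquad b_3\ge b_2-b_1+1.$$

*(3) Let $d\ge2$. Integers $k_0,k_1$ are the ranks of $K_0$ and $K_1$ of $C(\Omega)\rtimes\mathbb R^d$, for some substitution tiling space $\Omega$ of dimension $d$, if and only if*
$$k_0\ge k_1\ge 2^{d-1}.$$

To prove the first part of Theorem 1 we show that the $c_k$ are the ranks in a minimal free resolution. The idea of deducing a sign for $\chi$ from the vanishing of twisted cohomology comes from Green and Lazarsfeld [GrL]. It was sharpened, using syzygies, by Lazarsfeld and Popa [LaP], and it was developed for finite complexes by Denham, Suciu and Yuzvinsky [DSY].

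In our setting the vanishing holds only in the limit. The Anderson–Putnam complex carries extra cohomology, and the substitution does not preserve the twisting. The new step is to complete the coefficients at the trivial character. There the substitution acts on them by an automorphism, and the extra cohomology splits off.

The second part of Theorem 1 is a Lefschetz theorem for classes of degree one. Its proof uses the spectral theorem.

## 2. Tiling spaces, inverse limits and torus bundles.

We start with some known examples. The chair tilings have $(b_1,b_2)=(2,3)$ [Sad], and the Penrose tilings have $(5,8)$ [AnP]. Danzer's icosahedral tilings have $(b_1,b_2,b_3)=(7,16,20)$ [GHK], so that $\chi=-10$. A product of two one-dimensional spaces with first Betti numbers $a$ and $a'$ has $\chi=(a-1)(a'-1)$. In each case the sign is that of Theorem 1.

We now fix the general setting. A tile is a labelled compact subset of $\mathbb R^d$ that is the closure of its interior. A substitution consists of finitely many prototiles and, for each prototile $t$, a tiling of $At$ by translates of prototiles. The space $\Omega$ consists of the tilings all of whose finite patches occur, up to translation, in iterated images of prototiles. The substitution induces a map $\Phi:\Omega\to\Omega$ with $\Phi(T-v)=\Phi(T)-Av$.

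We assume that the substitution is primitive, that there are finitely many patches of each size up to translation, and that no tiling has a translational period. We also assume that $\Phi$ is a homeomorphism; see [So2] for the fact that this follows from nonperiodicity.

We write $H^*(\Omega)$ for rational Čech cohomology, and $C(X,K)$ for the *locally constant* functions from $X$ to $K$. We need three standard facts.

*(A) The invariant measure* [So1, LMS]. The translation action is minimal and has a unique invariant probability measure $m$, which is therefore $\Phi$-invariant. The frequencies of the collared tiles, for collars of any fixed radius, form a Perron eigenvector of an integer matrix with eigenvalue $\lambda$. So if $\lambda$ is an integer, all patch frequencies are rational multiples of one another.

*(B) The inverse limit* [AnP, Sad]. There are a finite connected $d$-dimensional CW complex $\Sigma$ and maps $\pi:\Omega\to\Sigma$ and $\gamma:\Sigma\to\Sigma$ with $\pi\Phi=\gamma\pi$, such that the maps $\pi\Phi^{-j}$ give a homeomorphism

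$$\Omega\cong\varprojlim(\Sigma,\gamma). \tag{1}$$

The point $\pi(T)$ depends only on the tiles of $T$ that meet a fixed ball $B_R$.

We recall why this needs no assumption on the shapes of the tiles. Use a norm in which $A$ expands by at least $s>1$. Pass to the Voronoi tilings of the labelled punctures, label each cell by the pattern within distance $r$ of it, and glue the labelled cells along the faces that they share in some tiling. This gives $\Sigma$ and $\pi$. For a constant $c$ independent of $r$, the point $\pi(T)$ determines $T$ on $B_{r-c}$ and is determined by $T$ on $B_{r+c}$. If $s(r-c)>r+c$, then $\Phi$ descends to a map $\gamma$ and the maps $\pi\Phi^{-j}$ separate points. Compactness then gives (1).

*(C) The torus bundle* [SaW]. The space $\Omega$ is homeomorphic to the suspension of a minimal $\mathbb Z^d$-action on a Cantor set $X$, by a homeomorphism taking orbits to orbits. Let $p:\Omega\to\mathbb T^d$ be the bundle projection, with fiber $X$.

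The homeomorphism is a change of tile shapes followed by a local recoding. Thus $X$ is a finite union of sets of tilings containing a given patch in a given position. Normalized patch frequencies define an ergodic invariant probability measure $\mu$ on $X$, and the translates of a $\mu$-null set form an $m$-null set. Finally,

$$H^*(\Omega)=H^*(\mathbb Z^d;C(X,\mathbb Q)). \tag{2}$$

We call the elements of $p^*H^*(\mathbb T^d)$ *torus classes*. They come from the constant functions in (2). Integration against $\mu$ splits the inclusion of the constants into $C(X,\mathbb R)$, so $p^*$ is injective.

## 3. Twisted cochains and the stable subcomplex.

Let $N\subset H_1(\Sigma;\mathbb Z)$ consist of the classes that some power of $\gamma_*$ sends to a torsion class. A single power $\gamma_*^{j_0}$ does this for all of $N$. The group $\Gamma=H_1(\Sigma;\mathbb Z)/N$ is free abelian, and $\gamma_*$ induces an injective endomorphism $g$ of $\Gamma$.

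A homotopy class of maps to $\mathbb T^d$ is a $d$-tuple of integer classes of degree one. By (1), therefore, $p\Phi^j$ is homotopic to $p_1\pi$ for some $j$ and some $p_1:\Sigma\to\mathbb T^d$. In this section and the next we replace $p$ by $p\Phi^{j+j_0}$, which is again the projection of a suspension, and we put $p_0=p_1\gamma^{j_0}$. Then $p\simeq p_0\pi$, and $p_0$ induces a homomorphism $q:\Gamma\to\mathbb Z^d$.

Let $P$ and $S$ be the completions of the group rings $\mathbb Q[\Gamma]$ and $\mathbb Q[\mathbb Z^d]$ at their augmentation ideals. Both are power series rings, and

$$S\cong\mathbb Q[[t_1,\dots,t_d]].$$

We write $\mathfrak m$ for the maximal ideal of either ring. The map $q$ makes $S$ a $P$-algebra. The map $g$ induces a local endomorphism $\alpha$ of $P$. On $\mathfrak m/\mathfrak m^2=\Gamma\otimes\mathbb Q$ it acts as $g\otimes\mathbb Q$, which is invertible. Hence *$\alpha$ is an automorphism of $P$*. This is the reason for completing, since $g$ is usually not an automorphism of $\Gamma$.

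Let $E_*$ be the cellular chain complex of the $\Gamma$-cover of $\Sigma$. It consists of finitely generated free $\mathbb Z[\Gamma]$-modules in degrees $0,\dots,d$. A lift of a cellular approximation to $\gamma$ gives a chain map $\gamma_\#$ with $\gamma_\#(uc)=g(u)\gamma_\#(c)$ for $u\in\Gamma$. For $j\ge0$ define

$$C_j=\{f:E_*\to P\ \text{additive}\ :\ f(uc)=g^j(u)f(c)\ \text{ for } u\in\Gamma\}.$$

Each $C_j$ is a cochain complex of finitely generated free $P$-modules. The maps $f\mapsto f\gamma_\#$ are $P$-linear chain maps $C_j\to C_{j+1}$. Modulo $\mathfrak m$, this direct system is $C^*(\Sigma;\mathbb Q)$ with the map $\gamma^*$, and its limit has cohomology $H^*(\Omega)$.

**Lemma 1.** *For $k<d$ we have $\varinjlim_j H^k(C_j\otimes_PS)=0$.*

Proof: Let

$$\widehat\Sigma_j=\{(y,w)\in\Sigma\times\mathbb R^d:\ p_0\gamma^j(y)=w \bmod \mathbb Z^d\}.$$

This is a $\mathbb Z^d$-cover of $\Sigma$ with monodromy $qg^j$. Its compactly supported rational cochains are the cochains of $\Sigma$ with coefficients in the local system $\mathbb Q[\mathbb Z^d]$. Tensoring them with $S$ gives $C_j\otimes_PS$. Since $S$ is flat over $\mathbb Q[\mathbb Z^d]$,

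$$H^k(C_j\otimes_PS)=H^k_c(\widehat\Sigma_j;\mathbb Q)\otimes_{\mathbb Q[\mathbb Z^d]}S .$$

The bonding maps are induced by the proper maps $(y,w)\mapsto(\gamma y,w)$, up to deck transformations. These act by units, so they do not affect whether the limit vanishes.

By (1), the inverse limit of the $\widehat\Sigma_j$ is the cover of $\Omega$ pulled back from $\mathbb R^d\to\mathbb T^d$ by $p_0\pi$. Since $p_0\pi\simeq p$, this cover is $X\times\mathbb R^d$. Continuity of Čech cohomology, applied to one-point compactifications, gives

$$\varinjlim_j H^k_c(\widehat\Sigma_j;\mathbb Q)=H^k_c(X\times\mathbb R^d;\mathbb Q)=H^{k-d}(X;\mathbb Q).$$

This is zero for $k<d$. ∎

The limit of the $C_j$ need not be finitely generated, so Lemma 1 does not yet allow us to count ranks. We next find a finitely generated summand that carries all of $H^*(\Omega)$.

**Lemma 2.** *There are decompositions $C_j=I_j\oplus K_j$ into subcomplexes of free $P$-modules with the following properties.*

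*(1) The bonding maps send $K_j$ into $K_{j+1}$, and send $I_j$ isomorphically onto $I_{j+1}$.*

*(2) The natural map $H^*(C_0/\mathfrak mC_0)\to H^*(\Omega)$ vanishes on $H^*(K_0/\mathfrak mK_0)$ and is an isomorphism on $H^*(I_0/\mathfrak mI_0)$.*

Proof: The map $f\mapsto\alpha^{-j}\circ f$ is a $\mathbb Q$-linear isomorphism of complexes $C_j\to C_0$. It is semilinear with respect to an automorphism of $P$, so it matches $P$-submodules with $P$-submodules. It turns every bonding map into the same chain map

$$\psi:C_0\to C_0,\qquad \psi(f)=\alpha^{-1}\circ f\circ\gamma_\# ,$$

which satisfies $\psi(af)=\alpha^{-1}(a)\psi(f)$ for $a\in P$.

For each $n$, the map $\psi$ acts linearly on the finite-dimensional $\mathbb Q$-vector space $C_0/\mathfrak m^nC_0$. By Fitting's lemma this space is the direct sum of the image and the kernel of a high power of $\psi$. Both summands are subcomplexes. Both are $P$-submodules, because $\alpha$ is an automorphism.

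These decompositions are compatible with reduction from $n+1$ to $n$. Since $C_0$ is complete, they give a decomposition $C_0=I_0\oplus K_0$. The map $\psi$ preserves both summands, is bijective on $I_0$, and is nilpotent on $K_0/\mathfrak mK_0$. The summands are finitely generated projective modules over a local ring, so they are free.

Transporting the decomposition to $C_j$ gives the first property. Modulo $\mathfrak m$ the map $\psi$ is $\gamma^*$, which gives the second. ∎

We call $I_0$ the *stable subcomplex*.

## 4. The free resolution.

**Theorem 3.** *There is a finitely generated module $M$ over $S=\mathbb Q[[t_1,\dots,t_d]]$ whose minimal free resolution has the form*

$$0\to S^{c_1}\to S^{c_2}\to\cdots\to S^{c_d}\to M\to0 . \tag{3}$$

Proof: Put $F=I_0\otimes_PS$. By Lemma 2(1), $F$ is a direct summand of the complex $\varinjlim C_j\otimes_PS$. By Lemma 1, $H^k(F)=0$ for $k<d$. Thus $F$ is a free resolution of the finitely generated module $M'=H^d(F)$. Lemma 2(2) now gives

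$$\operatorname{Tor}^S_{d-k}(M',\mathbb Q)=H^k(F/\mathfrak mF)=H^k(\Omega). \tag{4}$$

In particular $M'/\mathfrak mM'=H^d(\Omega)$.

It remains to split off the torus. The twisted cochain complex $C^*(\mathbb T^d;S)$ is the Koszul complex, and its top cohomology is $S/\mathfrak m=\mathbb Q$. Pulling back by a cellular approximation to $p_0$ and projecting gives a chain map

$$C^*(\mathbb T^d;S)\to C_0\otimes_PS\to F .$$

Let $w\in M'$ be the image of a generator of the top cohomology. Then $\mathfrak mw=0$. By Lemma 2(2), the image of $w$ in $M'/\mathfrak mM'$ is the top torus class, which is not zero.

Choose a linear functional on $M'/\mathfrak mM'$ taking the value 1 on this class. It defines an $S$-linear retraction of $M'$ onto $\mathbb Qw$. Hence $M'=\mathbb Q\oplus M$ for some module $M$.

Since $\operatorname{Tor}^S_{d-k}(\mathbb Q,\mathbb Q)$ has dimension $\binom dk$, equation (4) shows that $\operatorname{Tor}^S_{d-k}(M,\mathbb Q)$ has dimension $c_k$. These dimensions are the ranks in the minimal free resolution of $M$. Finally $c_0=0$, because $\Omega$ is connected. ∎

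Proof of Theorem 1(1): Tensor (3) with the field of fractions of $S$. For $k<d$ the sum $c_k-c_{k-1}+\cdots$ is the rank of the map leaving $S^{c_k}$, and for $k=d$ it is the rank of $M$. So all these sums are nonnegative. The last one equals $(-1)^d\chi(\Omega)$, since the torus has Euler characteristic zero.

If one term of a minimal free resolution vanishes, so do all the terms to its left. Thus $c_l=0$ implies $c_k=0$ for all $k\le l$. ∎

## 5. Integer stretching factors and a Lefschetz property.

We return to the suspension in (C), and assume $d\ge2$. Let $U_1,\dots,U_d$ be the operators on functions on $X$ given by the generators of $\mathbb Z^d$, and put $D_i=U_i-1$.

By (2), a class of degree one is represented by a tuple $\beta=(\beta_1,\dots,\beta_d)$ of locally constant functions with

$$D_i\beta_k=D_k\beta_i. \tag{5}$$

The coboundaries are the tuples $(D_1f,\dots,D_df)$, and the torus classes are the constant tuples. The top cohomology is $C(X,\mathbb Q)$ modulo the images of the $D_i$.

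Let $e\in\mathbb Q^d$ be nonzero, and let $z_1,\dots,z_{d-1}$ be a basis of the constant tuples orthogonal to $e$. Translating a function does not change its class in top degree. The cubical formula for the cup product therefore shows that $[\beta]\,z_1\cdots z_{d-1}$ is a fixed nonzero multiple of the class of

$$e\cdot\beta=\sum_i e_i\beta_i .$$

**Theorem 4.** *Suppose $\lambda$ is an integer. Then $e$ can be chosen so that the kernel of multiplication by $z_1\cdots z_{d-1}$, from $H^1(\Omega)$ to $H^d(\Omega)$, is the span of $z_1,\dots,z_{d-1}$.*

We need two lemmas, both valid for every $\lambda$. The proof of the first is modelled on the proofs in [Hos, So1] that measurable eigenfunctions of substitutions are continuous.

**Lemma 3.** *Let $\beta$ be a rational cocycle. If there is a measurable real function $h$ with $\beta_i=D_ih$ almost everywhere for all $i$, then $[\beta]=0$.*

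Proof: We may assume that $\beta$ takes integer values. Its class is then represented by a continuous map $b:\Omega\to\mathbb R/\mathbb Z$ that vanishes on $X$ and has winding number $\beta_i$ along the edges in the $i$-th direction. Let $W_b(T,v)$ be the increment of a real lift of $b$ along the path $T-tv$, $0\le t\le1$. Extending $h$ along orbits gives a measurable function $H$, defined on an invariant set of full $m$-measure, with

$$H(T-v)-H(T)=W_b(T,v). \tag{6}$$

The existence of such an $H$ is unaffected if we change $b$ by a homotopy or compose it with a power of $\Phi$. By (1) we may therefore assume that $b=b_0\pi$ for some $b_0:\Sigma\to\mathbb R/\mathbb Z$.

The $\sigma$-algebras generated by the maps $\pi\Phi^{-j}$ increase and generate the Borel sets. So there are Borel functions $G_j$ on $\Sigma$ such that $H-G_j\pi\Phi^{-j}\to0$ in measure. As $\Phi$ preserves $m$,

$$H\Phi^j-G_j\pi\to0\quad\text{in measure.} \tag{7}$$

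Call $(T,v)$ a *return* if $T$ and $T-v$ agree on $B_{R+1}$. Then $t\mapsto\pi(T-tv)$ is a loop $\ell$ in $\Sigma$. For all $T'$ in some neighborhood of $T$, the path $\pi(T'-tv)$ is a loop freely homotopic to $\ell$. For almost every such $T'$, equation (6) gives

$$H\Phi^j(T'-v)-H\Phi^j(T')=\deg(b_0\gamma^j\ell),$$

whereas $G_j\pi(T'-v)=G_j\pi(T')$. The neighborhood has positive measure, so (7) shows that the integers $\deg(b_0\gamma^j\ell)$ tend to zero. They vanish for large $j$.

The loops coming from returns span a finite-dimensional subspace of $H_1(\Sigma;\mathbb Q)$. Hence there is one $j$ for which $b'=b\Phi^j$ satisfies $W_{b'}(T,v)=0$ for all returns.

For fixed $T$, the vectors $v$ giving returns are relatively dense, by minimality. So $W_{b'}(T,\cdot)$ is bounded. By the Gottschalk–Hedlund theorem [GoH], a continuous real cocycle over a minimal action that is bounded on one orbit is the coboundary of a continuous function. That function differs from $b'$, modulo 1, by an invariant function, and hence by a constant. So $b'$ is null-homotopic, and so is $b$. ∎

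**Lemma 4.** *There are finitely many unit vectors $u_1,\dots,u_n\in\mathbb R^d$ with the following property. Suppose $e\in\mathbb R^d$ is orthogonal to none of them. Let $\beta$ be a real cocycle with $\int\beta\,d\mu=0$, and suppose $e\cdot\beta=\sum_iD_i\omega_i$ with the $\omega_i$ locally constant. Then $\beta_i=D_ih$ for some $h\in L^2(\mu)$ and all $i$.*

Proof: Write $\sigma_f$ for the spectral measure of $f\in L^2(\mu)$ on $\mathbb R^d/\mathbb Z^d$. The operator $D_k$ corresponds to the function $\delta_k(\xi)=\exp(2\pi i\xi_k)-1$. Put $\delta=(\delta_1,\dots,\delta_d)$.

Let $\beta$ be a real cocycle of mean zero. By ergodicity the measures $\sigma_{\beta_k}$ have no atom at $0$. On the complement of $0$ define

$$\nu_\beta=|\delta|^{-2}\sum_k\sigma_{\beta_k}.$$

This measure is finite outside any neighborhood of $0$. If it is finite altogether, the functional calculus defines

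$$h=\sum_k\frac{\overline{\delta_k}}{|\delta|^{2}}\,\beta_k\ \in L^2(\mu),$$

and (5) gives $D_ih=\beta_i$. We may then take the real part of $h$. So it is enough to prove that $\nu_\beta$ is finite.

Say that $\beta$ is *tame* at a unit vector $u$ if, for some $\varepsilon>0$, the measure $\nu_\beta$ is finite on

$$\{\xi:\ 0<|\xi|<\varepsilon,\ \ |\xi/|\xi|-u|<\varepsilon\}.$$

Coboundaries are tame at every $u$, and $\nu_{\beta+\beta'}\le2\nu_\beta+2\nu_{\beta'}$. So the classes tame at $u$ form a subspace $V_u$ of the finite-dimensional space of real classes of mean zero. Choose $u_1,\dots,u_n$ with

$$V_{u_1}\cap\dots\cap V_{u_n}=\bigcap_uV_u .$$

By compactness of the sphere, a cocycle that is tame at $u_1,\dots,u_n$ has $\nu_\beta$ finite.

Now let $\beta$ and $e$ be as in the statement. By (5) we have $D_k(e\cdot\beta)=(\sum_ie_iD_i)\beta_k$. Taking spectral measures and summing over $k$ gives $\sigma_{e\cdot\beta}=|e\cdot\delta|^2\nu_\beta$ away from $0$. On the other hand, $\sigma_{e\cdot\beta}\le|\delta|^2\sum_i\sigma_{\omega_i}$ by the Cauchy–Schwarz inequality. Therefore

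$$\frac{|e\cdot\delta|^2}{|\delta|^2}\,\nu_\beta\ \le\ \sum_i\sigma_{\omega_i}.$$

As $\xi\to0$ with $\xi/|\xi|\to u_l$, the ratio on the left tends to $(e\cdot u_l)^2>0$. Thus $\beta$ is tame at each $u_l$. ∎

Proof of Theorem 4: Choose a rational $e$ orthogonal to none of the $u_l$. Let $\beta$ be a rational cocycle such that the class of $e\cdot\beta$ is zero, and put $\bar\beta=\int\beta\,d\mu$. Integrating gives $e\cdot\bar\beta=0$.

Since $\lambda$ is an integer, (A) and (C) show that clopen subsets of $X$ have rational measure. Hence $\bar\beta\in\mathbb Q^d$. The cocycle $\beta-\bar\beta$ is then rational, has mean zero, and satisfies $e\cdot(\beta-\bar\beta)=e\cdot\beta$. By Lemmas 4 and 3 its class vanishes. So $[\beta]=[\bar\beta]$ lies in the span of the $z_i$. The reverse inclusion is clear. ∎

Proof of Theorem 1(2): Let $V$ be a complement in $H^1(\Omega)$ to the span of the $z_i$, so that $\dim V=c_1+1$. Let $\Lambda$ be the exterior algebra on the $z_i$. Multiplication gives a map of graded $\Lambda$-modules

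$$\Lambda\otimes(\mathbb Q\oplus V)\to H^*(\Omega).$$

Every nonzero submodule of the left side contains a nonzero element of the form $z_1\cdots z_{d-1}\otimes w$. No such element is in the kernel, by the injectivity of $p^*$ in degree $d-1$ and by Theorem 4 in degree $d$. So the map is injective, and

$$b_k\ \ge\ \binom{d-1}{k}+(c_1+1)\binom{d-1}{k-1}=\binom dk+c_1\binom{d-1}{k-1}. \qquad ∎$$

## 6. Substitutions with prescribed Betti numbers.

We now prove Theorem 1(3). We begin with a system that has the Betti numbers of a torus, and add to it, for each $j$, a flat defect of codimension $j$ that can be filled in $h_j+1$ ways. Fix an integer $n$ with $n\ge d+4$ and $n\ge h_j+2$ for all $j$.

*The base.* Let $B$ be the subshift of the primitive substitution of length $n$

$$\theta(0)=001\,0^{n-3},\qquad\theta(1)=010\,0^{n-3}.$$

The distinct words $\theta^k(0)\theta^k(0)$ and $\theta^k(0)\theta^k(1)$ both occur for every $k$, so $B$ is not periodic. Both images begin and end with $0$, so $\theta$ forces the border. The suspension of $B$ is thus an inverse limit of wedges of two circles [AnP]. The matrix of $\theta$ has rank one, and therefore $H^*(\mathbb Z;C(B,\mathbb Q))$ has Poincaré polynomial $1+x$. (Substitutions with such small cohomology are studied in [BBJS].)

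Recording the position of the origin in its block of each level gives an equivariant map $\kappa$ from $B$ to the $n$-adic integers. For $1\le j\le d$ let $\zeta_j=(j+2)/(1-n)$, the $n$-adic integer all of whose digits are $j+2$. No two of the $\zeta_j$ differ by an integer.

Exactly one point $\eta_j\in B$ lies over $\zeta_j$. Indeed, both images have the letter $0$ in position $j+2$, and this is neither the first nor the last position. So the blocks containing the origin are all determined, and they exhaust $\mathbb Z$.

*The substitution.* A letter is a tuple $(s_1,\dots,s_d;a_1,\dots,a_d)$ with $s_i\in\{0,1\}$ and $a_j\in\{0,\dots,h_j\}$. We call $a_j$ the $j$-th layer, and we call $(j+2,\dots,j+2)\in\{0,\dots,n-1\}^j$ the $j$-th hole. Choose a map $w_j$ from the complement of this hole onto $\{0,\dots,h_j\}$.

Replace each letter by a cube of side $n$. The letter in position $(r_1,\dots,r_d)$ of the cube has

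$$s_i'=\theta(s_i)_{r_i},\qquad
a_j'=\begin{cases}a_j&\text{if }(r_1,\dots,r_j)\text{ is the $j$-th hole},\\ w_j(r_1,\dots,r_j)&\text{otherwise.}\end{cases}$$

Every letter produces the same letter $a_*$ in position $0$. So the substitution is primitive on the letters that occur in the iterated images of $a_*$. Let $X$ be the resulting minimal $\mathbb Z^d$-subshift, and $\Omega$ its suspension.

The coordinates $s_i$ define a factor map $X\to B^d$. In particular there are no periods, so $\Omega$ is a substitution tiling space. In every point of $X$, the $j$-th layer is constant in the last $d-j$ directions.

**Lemma 5.** *The map $X\to B^d$ is one-to-one except over the translates of the sets $Y_j=\{\eta_j\}^j\times B^{d-j}$. Over each $y\in Y_j$ there are exactly $h_j+1$ points $x(y,a)$, $0\le a\le h_j$. They differ only in the $j$-th layer on $\{0\}\times\mathbb Z^{d-j}$, where $x(y,a)$ has the value $a$.*

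Proof: Consider a point over $y=(y_1,\dots,y_d)$ and a site $k\in\mathbb Z^d$. Expand $(\kappa(y_1)+k_1,\dots,\kappa(y_j)+k_j)$ as a sequence of digit vectors. If some digit vector is not the hole, the $j$-th layer at $k$ is the value of $w_j$ on the first such vector.

So this layer is determined by $y$ unless $y$ lies in a translate of $Y_j$. If $y\in Y_j$, it is determined off $\{0\}\times\mathbb Z^{d-j}$. The translates of $Y_i$ and $Y_j$ are disjoint for $i\ne j$, as one sees from the first coordinate.

It remains to see that each value $a$ occurs over each $y\in Y_j$. Some letter has $j$-th layer $a$. Center its iterated images at the sites all of whose digits are $j+2$. A limit of these patches is a point over $Y_j$ with value $a$ at the origin. The set of $y\in Y_j$ over which $a$ occurs is thus nonempty. It is also closed and $\mathbb Z^{d-j}$-invariant, so by minimality it is all of $Y_j$. ∎

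**Lemma 6.** *There is an exact sequence of $\mathbb Z^d$-modules*

$$0\to C(B^d,\mathbb Q)\to C(X,\mathbb Q)\to\bigoplus_{j=1}^d\Big(\mathbb Q[\mathbb Z^j]\otimes C(B^{d-j},\mathbb Q)\Big)^{h_j}\to0. \tag{8}$$

Proof: For $f\in C(X,\mathbb Q)$ and $1\le a\le h_j$, define the jump

$$J_{j,a}f(k,y)=f(k\cdot x(y,a))-f(k\cdot x(y,0)),\qquad k\in\mathbb Z^j,\ y\in Y_j .$$

It is locally constant in $y$. It vanishes for all but finitely many $k$, since $f$ depends on finitely many sites. The jumps define the map on the right of (8). By Lemma 5 its kernel consists of the functions that descend to $B^d$.

Given $u\in C(B^{d-j},\mathbb Q)$, let $f$ be the product of $u$ with the indicator of the event that the $j$-th layer at the origin is $a$. Then $J_{j,a}f$ equals $u$ at $k=0$ and vanishes for $k\ne0$, and all other jumps of $f$ vanish. The translates of these functions show that the map is onto. ∎

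Proof of Theorem 1(3): The cohomology of $\mathbb Z$ with coefficients in $\mathbb Q[\mathbb Z]$ has Poincaré polynomial $x$. By the Künneth formula, the cohomology of the right-hand module in (8) has Poincaré polynomial $\sum_jh_jx^j(1+x)^{d-j}$.

That of the left-hand module has polynomial $(1+x)^d$, so it consists of torus classes. These inject into $H^*(\Omega)$. The connecting homomorphisms of (8) therefore vanish, and the two polynomials add. ∎

## 7. Numerical consequences.

Proof of Theorem 2: For $d=2$, Theorem 1(1) says that $c_2\ge c_1\ge0$. These are the stated inequalities. Conversely, apply Theorem 1(3) with

$$h_1=b_1-2,\qquad h_2=b_2-b_1+1.$$

For $d=3$, Theorem 1(1) gives $c_1\ge0$ and $c_3-c_2+c_1\ge0$, and Theorem 1(2) gives $c_2\ge2c_1$. Again these are the stated inequalities. Conversely, take

$$h_1=b_1-3,\qquad h_2=b_2-2b_1+3,\qquad h_3=b_3-b_2+b_1-1 .$$

The examples of Section 6 have $\lambda=n^d$, an integer.

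For the last part, Connes' Thom isomorphism [Con] identifies $K_i(C(\Omega)\rtimes\mathbb R^d)$ with $K^{i+d}(\Omega)$. By the Chern character,

$$k_0=b_d+b_{d-2}+\cdots,\qquad k_1=b_{d-1}+b_{d-3}+\cdots .$$

Thus $k_0-k_1=(-1)^d\chi(\Omega)\ge0$. Also $k_1\ge2^{d-1}$, since every $c_k$ is nonnegative. Conversely, take $h_{d-1}=k_1-2^{d-1}$, $h_d=k_0-k_1$, and all other $h_j$ equal to zero. ∎

## 8. Conclusion.

We end with some remarks on the scope of these results. The invariant of [ORS] is defined only in top cohomology. Theorem 3 gives that degree a special role: apart from the torus, it counts the generators of a module, and the lower degrees count the successive syzygies. The proof uses little geometry. It needs a suspension with an invariant measure, and an inverse limit in which one finite complex and one map are repeated. We do not know whether Theorem 1(1) holds for all minimal tiling spaces with finite Betti numbers.

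Our description of the Betti numbers is not complete in all cases. In three dimensions we have not proved $b_2\ge2b_1-3$ when $\lambda$ is irrational. The mean of a rational cocycle may then be irrational, so that Lemma 3 does not apply. In dimensions four and higher we do not know whether every Poincaré polynomial has the form in Theorem 1(3).

Finally, the all-orientation spaces of [ORS], and in particular the pinwheel, lie outside our hypotheses. An analogue for them would presumably involve coefficients twisted by the rotation group.
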